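\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cd}{\cdot}
\newcommand{\ep}{\varepsilon}
\newcommand{\Del}{\Delta}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\supp}{\operatorname{supp}}

\title[Chemotaxis-fluid systems with weak cell diffusion]{Global existence for chemotaxis-fluid systems\\ with large data and arbitrarily weak cell diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

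\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the chemotaxis-fluid system
\begin{equation*}
\left\{
\begin{split}
\pa_t n+\bfu\cd\na n&=\na\cd(D(n)\na n)-\na\cd(n\na c)+\gamma\na\cd(n\na\phi),\\
\pa_t c+\bfu\cd\na c&=\Del c-nf(c),\\
\pa_t\bfu+\kappa(\bfu\cd\na)\bfu+\na P&=\Del\bfu-n\na\phi+\sigma n\na c,\qquad \na\cd\bfu=0
\end{split}
\right.
\end{equation*}
in $\R^d$ $(d=2,3)$, with a cell diffusivity $D$ that decays arbitrarily fast at large densities or vanishes identically. For $\sigma=0$ we prove that smooth data of any size give global classical solutions, both for the Stokes coupling in $\R^3$ and for the Navier-Stokes coupling in $\R^2$. In three dimensions, blow-up had been excluded for diffusion of order $m>1$ and, very recently, for $m=1$. Our result covers every $m<1$, so the problem has no critical diffusion exponent. For the self-consistent system $\sigma=1$ we show that a solution continues as long as its velocity is bounded. The key is a Liouville theorem for bounded ancient solutions of the system without cell diffusion in $\R^3$.
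\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background \& literature review}

Aerobic bacteria swim towards oxygen, consume it, and drive the surrounding water by their weight. Tuval et al. \cite{Tuval} described this by equations for the cell density $n$, the oxygen concentration $c$, the fluid velocity $\bfu$ and the pressure $P$. We consider them in the form
\begin{equation}\label{EQ}
\left\{
\begin{split}
\pa_t n+\bfu\cd\na n&=\na\cd(D(n)\na n)-\na\cd(n\na c)+\gamma\na\cd(n\na\phi),\\
\pa_t c+\bfu\cd\na c&=\Del c-nf(c),\\
\pa_t\bfu+\kappa(\bfu\cd\na)\bfu+\na P&=\Del\bfu-n\na\phi+\sigma n\na c,\\
\na\cd\bfu&=0,
\end{split}
\right.
\end{equation}
where $\kappa\in\R$ and $\gamma,\sigma\in\{0,1\}$. Here $D$ is the cell diffusivity, $f$ is the consumption rate and $\phi$ is a given potential. A constant chemotactic sensitivity $\chi>0$ has been absorbed into $c$. The usual model has $\gamma=\sigma=0$. The terms carrying $\gamma$ and $\sigma$ were proposed in \cite{Lorz,DFLM}, and the system containing both is called self-consistent.

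The central question is whether the cells can concentrate in finite time. For $D\equiv1$, the entropy inequality of Duan-Lorz-Markowich \cite{DLM} and Winkler \cite{W12} settles the usual model in two dimensions, but it yields only weak solutions in three. Classical solutions in three dimensions were obtained for small $\|c_0\|_{L^\infty}$: by Tao \cite{Tao} without fluid, by Chae-Kang-Lee \cite{CKL} for the Stokes coupling, and by Carrillo-Peng-Xiang \cite{CPX} for the self-consistent Stokes coupling. The paper \cite{CPX} is our starting point. In these works, smallness lets the cell diffusion absorb the chemotactic flux.

For large data the standard remedy has been to strengthen the diffusion, taking $D(n)\simeq n^{m-1}$, and then to ask how small $m$ can be. For the three dimensional chemotaxis-Stokes system this line of research began with \cite{DFLM}. It passed through $m>\frac87$ \cite{TW} and $m>\frac98$ \cite{W18}, among other values, and reached all $m>1$ after more than a decade; see the account in \cite{Jin}. The case $m=1$, $f(c)=c$ was recently solved by Shi-Wang-Yang, in $\R^3$ with Stokes coupling \cite{SWY1} and in bounded domains without fluid \cite{SWY2}. Their proof uses the dissipation $|\na\sqrt n|^2$ and gives bounds on finite time intervals.

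Much less is known for $m<1$, where cell diffusion is of lower order under the scaling of the system. Global weak solutions exist for $m>\frac23$ \cite{ZL}. As far as we know, boundedness for general large data in three dimensions has not been proved for any $m<1$. Winkler \cite{W26} points out that little is known about the optimal condition on $m$. He shows that for radial solutions of a parabolic-elliptic variant with prescribed boundary signal, the exponent $m=0$ separates boundedness from blow-up. Critical exponents are also well known when the signal is produced by the cells.

We show that there is no such exponent for the Cauchy problem. In dimensions two and three, consumption prevents blow-up even if the cells do not diffuse at all.

\subsection{Main results}

We pose \eqref{EQ} in $\R^d\times(0,T)$, $d=2,3$, with
\begin{equation}\label{initial}
(n,c,\bfu)|_{t=0}=(n_0,c_0,\bfu_0),
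\end{equation}
under the following hypotheses.
\begin{enumerate}
\item[(\textbf{A}):] $f\in C^\infty([0,\infty))$ satisfies $f(0)=0$, $f'>0$ and $f''\le0$.
\item[(\textbf{B}):] $D\in C^\infty([0,\infty))$ is either positive or identically zero, and
\[
\lim_{s\to\infty}D(s)=0,\qquad \sup_{s\ge0}sD'(s)<\infty .
\]
\item[(\textbf{C}):] $\na\phi\in W^{5,\infty}(\R^d)$ and $(n_0,c_0,\bfu_0)\in\mathcal X:=H^4\times H^5\times H^5$, with $n_0\in L^1$, $n_0\ge0$, $c_0\ge0$ and $\na\cd\bfu_0=0$.
\end{enumerate}
Examples are $f(c)=c$ and $f(c)=c/(1+c)$, together with $D(s)=(1+s)^{m-1}$ for any $m\in(-\infty,1)$, $D(s)=e^{-s}$ or $D\equiv0$. We denote by $T^*$ the maximal existence time of the classical solution (Lemma \ref{local}).

Our first result concerns the system that remains after zooming in on a possible singularity:
\begin{equation}\label{limit}
\pa_tn+\na\cd(n\na c)=0,\qquad \pa_tc=\Del c-nf(c).
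\end{equation}

\begin{theorem}[Liouville theorem]\label{Liouville}
Assume $(\mathbf A)$. If $n,c\in L^\infty(\R^3\times(-\infty,0))$ are nonnegative and solve \eqref{limit} in the sense of distributions, then $c$ is constant.
\end{theorem}

This gives a bound on the density in which the fluid enters only through the size of its velocity.

\begin{theorem}[Extensibility criterion]\label{criterion}
Assume $(\mathbf A)$--$(\mathbf C)$, and let $d\in\{2,3\}$, $\kappa\in\R$ and $\gamma,\sigma\in\{0,1\}$. For each $T_0>0$ and all $T<\min\{T_0,T^*\}$,
\begin{equation}\label{apriori}
\sup_{t\le T}\|n(t)\|_{L^\infty}\le C\Big(1+\|n_0\|_{L^\infty}+\|\na c_0\|_{L^\infty}^2+\sup_{t\le T}\|\bfu(t)\|_{L^\infty}^2\Big),
\end{equation}
where $C$ depends only on $\|c_0\|_{L^\infty}$, $f$, $D$, $\phi$ and the product $\gamma T_0$. In particular, $T^*<\infty$ implies $\sup_{t<T^*}\|\bfu(t)\|_{L^\infty}=\infty$.
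\end{theorem}

Our main result follows from this estimate. It contains no smallness assumption.

\begin{theorem}[Global classical solutions in $\R^3$]\label{Stokes}
Assume $(\mathbf A)$--$(\mathbf C)$ with $d=3$, and let $\kappa=\sigma=0$ and $\gamma\in\{0,1\}$. Then \eqref{EQ}--\eqref{initial} has a unique global classical solution $(n,c,\bfu)\in C([0,\infty);\mathcal X)$. If $\gamma=0$, then moreover
\[
\sup_{t\ge0}\big(\|n(t)\|_{L^\infty}+\|c(t)\|_{W^{1,\infty}}+\|\bfu(t)\|_{L^\infty}\big)<\infty .
\]
\end{theorem}

In the plane the convection term can be kept.

\begin{theorem}[Global classical solutions in $\R^2$]\label{NS}
Assume $(\mathbf A)$--$(\mathbf C)$ with $d=2$, and let $\sigma=0$, $\kappa\in\R$ and $\gamma\in\{0,1\}$. Then \eqref{EQ}--\eqref{initial} has a unique global classical solution in $C([0,\infty);\mathcal X)$.
\end{theorem}

\begin{remark}
Two further consequences are proved in the appendix. With the singular diffusion $\Del n^m$, $0<m<1$, the chemotaxis-Stokes system has global weak solutions that do not blow up. In bounded domains with no-flux conditions, the fluid-free system has global bounded solutions for every $m<1$.
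\end{remark}

\begin{remark}
We do not settle the self-consistent case $\sigma=1$ for general large data. The force $n\na c$ is critical for the scaling, and \eqref{apriori} does not close. Theorem \ref{criterion} does give global solutions for $\sigma=1$ when $n_0,c_0,\phi$ are radial and $\bfu_0=0$, because uniqueness and incompressibility then force $\bfu\equiv0$. Unlike the small-data theory of \cite{CPX}, our argument uses constant sensitivity and concave $f$. It does not cover $d\ge4$.
\end{remark}

\subsection{Main ideas and structure of the paper}

Smooth positive solutions of \eqref{limit} satisfy
\begin{equation}\label{lagr}
(\pa_t+\na c\cd\na)(\ln n+c)=|\na c|^2-nf(c).
\end{equation}
The second derivatives of $c$ cancel, much as in the use of the effective viscous flux for compressible fluids \cite{Lions}. The density can therefore reach a much higher maximum only if $|\na c|^2$ is comparable to $nf(c)$ somewhere. Theorem \ref{Liouville} excludes this, by a rescaling argument of the type introduced in \cite{GS}.

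For an ancient solution, the heat potential of the consumption $nf(c)$ is bounded. Hence $c$ is close to its supremum on most of any large cylinder. The corresponding observation at small scales is the starting point of \cite{SWY1}. Without cell diffusion, however, small consumption does not imply small mass. Any number of cells might sit in a tiny pocket where $c\approx0$ and consume almost nothing.

Our main tool against such pockets is Lemma \ref{level}. It says that cells above a density level $A$ lose mass to lower levels at a rate proportional to $A$ times their consumption. The level may vary in space and time. Heuristically, a pocket of radius $r$ then releases mass $r^{d-2}$ during a time $r^2$, while the total released mass is bounded. For $d=3$ this forces the pockets to be absent at most times. The counting resembles that of singular times in \cite{CKN}. We start a local entropy inequality at a time without pockets, and then use Lemma \ref{level} again to remove them at all scales.

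Section \ref{sec:pre} collects preliminaries. The local estimates are proved in Section \ref{sec:local} and the Liouville theorem in Section \ref{sec:liou}. Sections \ref{sec:crit} and \ref{sec:global} contain the proofs of the extensibility criterion and of global existence. Section \ref{sec:app} is the appendix.

\subsection{Notation}

Points of $Q_\infty:=\R^3\times(-\infty,0]$ are written $z=(x,t)$. We use the metric $\varrho(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$ and its balls
\[
Q_r(z)=\{z'\in Q_\infty:\varrho(z,z')<r\},\qquad Q_r=Q_r(0)=B_r\times(-r^2,0].
\]
Thus $r^5\le|Q_r(z)|\le Cr^5$. The heat kernel $\Gamma$, extended by zero to $t\le0$, satisfies $\Gamma(z-z')\le C\varrho(z,z')^{-3}$. In Sections \ref{sec:local} and \ref{sec:liou}, integrals are taken in space and time unless $dx$ is written. We use the linear parabolic theory of \cite{LSU} freely.

\section{Preliminaries}\label{sec:pre}

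We first recall the renormalization property of continuity equations.

\begin{lemma}[DiPerna-Lions \cite{DL}]\label{renorm}
Let $\bfb,\na\bfb,S\in L^1_{\rm loc}$ and $g\in L^\infty_{\rm loc}$ satisfy $\pa_tg+\na\cd(g\bfb)=S$. Then for every $\beta\in C^1(\R)$,
\[
\pa_t\beta(g)+\na\cd(\beta(g)\bfb)=\beta'(g)S-\big(g\beta'(g)-\beta(g)\big)\na\cd\bfb .
\]
\end{lemma}

By approximation, the identity holds for $\beta(g)=g_+$ with right-hand side $\one_{\{g>0\}}S$. If $g\ge0$ and $S=0$, it holds for $\beta(g)=g\ln g$ with right-hand side $-g\na\cd\bfb$.

\begin{lemma}[Local well-posedness]\label{local}
Assume $(\mathbf A)$--$(\mathbf C)$. Problem \eqref{EQ}--\eqref{initial} has a unique maximal solution in $C([0,T^*);\mathcal X)$. It is classical, and $n\ge0$, $0\le c\le\|c_0\|_{L^\infty}$ and $\|n(t)\|_{L^1}=\|n_0\|_{L^1}$. If $T^*<\infty$, then $\|n(t)\|_{L^\infty}+\|\bfu(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
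\end{lemma}

\begin{proof}
Put $\bfb=\bfu+\na c-\gamma\na\phi$, so that $\pa_tn+\na\cd(n\bfb)=\na\cd(D(n)\na n)$. The usual product and commutator estimates give
\begin{equation}\label{tame}
\frac d{dt}\|(n,c,\bfu)\|_{\mathcal X}^2+\|\na c\|_{H^5}^2+\|\na\bfu\|_{H^5}^2\le C(B)\|(n,c,\bfu)\|_{\mathcal X}^2
\end{equation}
whenever $\|n\|_{W^{1,\infty}}+\|c\|_{W^{2,\infty}}+\|\bfu\|_{W^{1,\infty}}\le B$. Indeed, for $|\alpha|\le4$ the term $n\,\pa^\alpha\Del c$ is absorbed by $\|\na c\|_{H^5}^2$. The commutator $[\pa^\alpha,D(n)]\na n$ vanishes if $D\equiv0$. If $D>0$, it is bounded in $L^2$ by $C(B)\|n\|_{H^4}$, and its contribution is absorbed by the cell diffusion. Local existence and uniqueness follow by the standard linear iteration, with contraction in $L^2\times H^1\times H^1$; see \cite{Majda,DLM}. The signs, the bound on $c$ and conservation of mass follow from the maximum principle and integration.

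Suppose that $T^*<\infty$ and that $n$ and $\bfu$ are bounded. By Duhamel's formula, $\na c$ and then $\na\bfu$ are bounded, and $\na c$ and $\bfu$ are uniformly H\"older continuous. In view of \eqref{tame}, we reach a contradiction once $\na n$ and $\na^2c$ are bounded. If $D>0$, this follows from the De Giorgi-Nash theorem and Schauder estimates. If $D\equiv0$, then $Z=ne^c$ satisfies
\[
\pa_tZ+\bfb\cd\na Z=Z\big(|\na c|^2-nf(c)-\gamma\na\phi\cd\na c+\gamma\Del\phi\big).
\]
Let $a_1(t)$ and $a_2(t)$ be the suprema of $|\na Z|$ and $|\na^2c|$ up to time $t$. Differentiating the last equation gives $a_1(t)\le C+C\int_0^t(1+a_1)(1+a_2)$. Duhamel's formula gives
\[
a_2(t)\le C+C\int_0^t\min\big\{s^{-1},s^{-1/2}(1+a_1(t)+a_2(t))\big\}\,ds,
\]
so that $a_2\le C\ln(e+a_1)$. The logarithmic Gronwall inequality bounds both quantities.
\end{proof}

The next lemma controls the gradient where the signal is small.

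\begin{lemma}\label{gradient}
Let $0\le c\le M$ solve \eqref{EQ}$_2$ in $Q_2$, with $|\bfu|\le1$ and $0\le n\le1$. Then $|\na c(0)|\le C(M,f)\,c(0)^{2/3}$.
\end{lemma}

\begin{proof}
If $c(0)=0$, then $\na c(0)=0$. Otherwise let $r\in(0,1]$ be the largest number with $\sup_{Q_r}c\ge Mr^3$. The function $\tilde c=c(rx,r^2t)/(Mr^3)$ satisfies $\sup_{Q_1}\tilde c=1$ and $0\le\tilde c\le8$ in $Q_2$. It solves a linear heat equation with bounded drift and potential. Interior estimates give $|\na\tilde c(0)|\le C$ and a H\"older bound in $Q_{3/2}$. Hence $\tilde c\ge\frac12$ at some point of $Q_{3/2}$ with $t\le-1/C$, and Harnack's inequality yields $\tilde c(0)\ge1/C$. Therefore $|\na c(0)|\le Cr^2\le Cc(0)^{2/3}$.
\end{proof}

\section{Local estimates for ancient solutions}\label{sec:local}

In this section and the next, $(n,c)$ is as in Theorem \ref{Liouville}, with $M:=\sup c>0$. We write
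\[
w=M-c,\qquad \mu=nf(c).
\]
Unless indicated otherwise, constants depend only on $M$ and $f$. \emph{They never depend on $\|n\|_{L^\infty}$.}

Since $\mu$ is bounded, $c$ and $\na c$ are bounded and continuous on $Q_\infty$, and $\pa_tc,\na^2c\in L^q_{\rm loc}(Q_\infty)$ for all $q<\infty$. Thus Lemma \ref{renorm} applies with $\bfb=\na c$. By $(\mathbf A)$ we have $c/C\le f(c)\le Cc$, and $c>0$ by the strong maximum principle.

As $s\to-\infty$, the functions $e^{(t-s)\Del}w(s)\le w(t)$ decrease to a bounded ancient caloric function. This limit is constant, and it is zero because $\inf w=0$. Hence
\begin{equation}\label{riesz}
\lim_{s\to-\infty}e^{(t-s)\Del}w(s)=0,\qquad w=\Gamma*\mu .
\end{equation}
Testing $(\pa_t-\Del)c^2\le-2|\na c|^2$ and $(\pa_t-\Del)w=\mu$ with cutoffs, we also obtain
\begin{equation}\label{cacc}
\int_{Q_8}|\na c|^2\le C,\qquad \int_{Q_8\cap\{t<-\tau\}}\mu\le C(\tau)\int_{Q_9}w\quad(\tau>0).
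\end{equation}

\subsection{Propagation of smallness}

For an integer $j\ge1$, we call $z\in Q_\infty$ \emph{$j$-exceptional} if
\begin{equation}\label{exceptional}
\int_{Q_{2^{-j}}(z)}\mu\,\one_{\{n>4^j\}}>2^{-7j/2}.
\end{equation}

\begin{lemma}\label{propagation}
For $\ep>0$ and $k_0\in\mathbb N$ there is $\ep'=\ep'(\ep,k_0)>0$ with the following property. Let $k\ge k_0$. Suppose that $\int_{Q_1(z)}(w+\mu)\le\ep'$ and that $z$ is not $j$-exceptional for any $k_0\le j<k$. Then for $2^{-k}\le r\le\frac12$,
\begin{equation}\label{small}
r^{-5}\int_{Q_r(z)}(w+r^2\mu)+\int_{Q_\infty\setminus Q_r(z)}\Gamma(z-z')\mu(z')\,dz'\le\ep .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le k$ let $\omega_i=2^{3i}\int_{Q_{2^{-i}}(z)}\mu$. Clearly $\omega_i\le2^{3i}\ep'$. If $i\ge2k_0+10$, then $j=\lfloor9i/10\rfloor$ lies in $[k_0,k)$. Splitting at the level $n=4^j$ then gives
\[
\omega_i\le C4^{j-i}+2^{3i-7j/2}\le C2^{-i/10}.
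\]
Thus $\sum_{i\le k}\omega_i\to0$ as $\ep'\to0$, uniformly in $k$. It suffices to bound the left-hand side of \eqref{small} by $C\ep'+C\sum_{i\le k}\omega_i$.

We split $\mu$ in \eqref{riesz}. The potential of the part outside $Q_1(z)$ is caloric in $Q_1(z)$ and lies between $0$ and $w$. It is therefore at most $C\ep'$ in $Q_{1/2}(z)$. For $2^{-i}\ge4r$, the potential of the part in $Q_{2^{-i}}(z)\setminus Q_{2^{-i-1}}(z)$ is at most $C\omega_i$ in $Q_r(z)$. What remains is the part in the ball $Q_{2^{-i}}(z)$ with $2r\le2^{-i}<4r$. It has mass at most $Cr^3\omega_i$. Since $\int\Gamma\,dx\le1$ and $\Gamma\le C\varrho^{-3}$, it contributes at most $C\omega_i$ to each term of \eqref{small}.
\end{proof}

\subsection{Loss of mass above a variable level}

The next lemma bounds several quantities \emph{linearly} by the consumption of the dense cells.

\begin{lemma}\label{cell}
For each $\eta\in(0,1)$ there are $\delta\in(0,M/2]$ and $\ep_0>0$ with the following property. Suppose that
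\begin{equation}\label{good}
r^{-5}\int_{Q_{2r}(z)}(w+r^2\mu)\le\ep_0 .
\end{equation}
Let $\cH\subset Q_{2r}(z)$ be measurable, with $r^2n\ge\frac14e^{-M}$ on $\cH$ and $r^2n\le4$ on $Q_{2r}(z)\setminus\cH$. Put $\cW=\{w>\delta\}$ and $X=\int_{\cH}\mu$. Then
\begin{align}
\int_{Q_r(z)}\big(\one_{\cH\setminus\cW}|\na c|^2+r^{-2}\one_{\cW}\big)&\le\eta X,\label{cell1}\\
\int_{Q_r(z)}\one_{\cH\cup\cW}\big(r^{-2}+|\na c|^2\big)&\le CX,\label{cell2}
\end{align}
where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $v=\Gamma*(\mu\one_\cH)$ and $\tilde w=w-v$. By \eqref{riesz}, both functions lie between $0$ and $w$. In $Q_2(z)$ we have $0\le(\pa_t-\Del)\tilde w\le\min\{\mu,4f(M)\}$, so this source has $L^6$ norm at most $C\ep_0^{1/6}$. As $6>5$, interior estimates give
\[
\tilde w+|\na\tilde w|\le C\ep_0^{1/6}\qquad\text{in }Q_1(z).
\]
If $\ep_0$ is small in terms of $\delta$, then $v>\delta/2$ on $\cW\cap Q_1(z)$. Since $\Gamma\in L^{3/2}(\R^3\times(0,8))$ and $X\le\ep_0$, it follows that
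\[
|\cW\cap Q_1(z)|\le C\delta^{-3/2}X^{3/2}\le C\delta^{-3/2}\ep_0^{1/2}X .
\]
On $\cH\setminus\cW$ we have $v\le\delta$ and $\mu\ge\frac14e^{-M}f(M/2)$. In particular $|\cH\setminus\cW|\le CX$. Testing the equation for $v$ with $\min\{v,a\}$, as in \cite{BG}, gives $\int_{\{v\le a\}}|\na v|^2\le aX$. With $a=\delta$ we obtain
\[
\int_{Q_1(z)}\one_{\cH\setminus\cW}|\na c|^2\le\big(2\delta+C\ep_0^{1/3}\big)X .
\]
Choosing first $\delta$ and then $\ep_0$ small proves \eqref{cell1}. The same bounds with $a=M$ prove \eqref{cell2}.
\end{proof}

Given a length scale $\ell=\ell(x,t)>0$, we define
\begin{equation}\label{split}
A=\ell^{-2},\qquad \cH=\{n>Ae^{-c}\},\qquad n^\sharp=(n-Ae^{-c})_+,\qquad n^\flat=n-n^\sharp .
\end{equation}
Note that $0\le n^\flat\le\min\{n,A\}$.

\begin{lemma}\label{level}
There are $\lambda\in(0,1)$ and $\ep_0>0$ with the following property. Let $\ell$ be Lipschitz, bounded and bounded away from zero. Let $\zeta:Q_\infty\to[0,1]$ be Lipschitz with compact support, which may meet $\{t=0\}$. Assume that
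\[
|\na\ell|+\ell|\pa_t\ell|\le2\lambda,\qquad |\na\zeta|^2+|\pa_t\zeta|\le\Lambda,
\]
and that \eqref{good} holds with $r=\ell(z)$ at every $z\in\supp\zeta$. Set
\[
U=\bigcup_{z\in\supp\zeta}Q_{2\ell(z)}(z),\qquad Y=\int A\one_\cH\,\mu\,\zeta^2,\qquad R=\int_U\one_\cH\,\mu .
\]
Then
\begin{gather}
Y\le2e^M\int n^\sharp(\pa_t+\na c\cd\na)\zeta^2+C\Lambda R,\label{level1}\\
\int A^2\one_\cH\,\zeta^2\le C(Y+\Lambda R),\qquad \int_{\supp\zeta}n^\flat\le C\int_U\mu .\label{level2}
\end{gather}
\end{lemma}

\begin{proof}
We take $\delta$ and $\ep_0$ from Lemma \ref{cell} with $\eta=\lambda$. Until $\lambda$ is fixed at the end of the proof, constants do not depend on it.

\smallskip
\textbf{Step 1}: Summation of the local bounds.

We have $|\ell(z)-\ell(z')|\le4\sqrt\lambda\,\varrho(z,z')$ and $|\zeta(z)-\zeta(z')|\le2\sqrt\Lambda\,\varrho(z,z')$. For small $\lambda$ this gives
\begin{equation}\label{slow}
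\tfrac12\ell(z)\le\ell\le2\ell(z)\ \text{ in }Q_{2\ell(z)}(z),\qquad \sup_{Q_{2\ell(z)}(z)}A\zeta^2\le C\inf_{Q_{2\ell(z)}(z)}(A\zeta^2+\Lambda).
\end{equation}
By Vitali's lemma, $\supp\zeta$ is covered by balls $Q_{\ell(z_i)}(z_i)$ with $z_i\in\supp\zeta$, such that the balls $Q_{\ell(z_i)/5}(z_i)$ are disjoint. By \eqref{slow}, the doubled balls have bounded overlap, and Lemma \ref{cell} applies to the intersection of $\cH$ with each of them. Summing, we obtain
\begin{align}
\int A\zeta^2\big(\one_{\cH\setminus\cW}|\na c|^2+A\one_\cW\big)&\le C\lambda(Y+\Lambda R),\label{sum1}\\
\int A\zeta^2\one_{\cH\cup\cW}\big(A+|\na c|^2\big)&\le C(Y+\Lambda R),\qquad \int_{\supp\zeta}A\one_\cW\le CR.\label{sum2}
\end{align}
Since $n^\flat\le C\mu+A\one_\cW$, this proves \eqref{level2}.

\smallskip
\textbf{Step 2}: A differential inequality.

The equation for $c$ gives
\[
\pa_t(Ae^{-c})+\na\cd(Ae^{-c}\na c)=Ae^{-c}(\mu-|\na c|^2)+e^{-c}(\pa_tA+\na c\cd\na A).
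\]
Applying Lemma \ref{renorm} to $n-Ae^{-c}$, we find
\begin{equation}\label{sharp}
\pa_tn^\sharp+\na\cd(n^\sharp\na c)=\one_\cH\, e^{-c}\big(A|\na c|^2-A\mu-\pa_tA-\na c\cd\na A\big).
\end{equation}
The term $A|\na c|^2$ is not small on $\cW$, so we cancel it there with a corrector. Define
\[
h=\one_\cW\big(e^{-c}-e^{\delta-M}(1+M-\delta-c)\big).
\]
This is a $C^{1,1}$ function of $c$. It satisfies $0\le h\le C\one_\cW$, $|\na h|\le\one_\cW|\na c|$ and
\begin{equation}\label{corr}
\pa_t(Ah)-\na\cd(A\na h)=A\one_\cW\big((e^{-c}-e^{\delta-M})\mu-e^{-c}|\na c|^2\big)+h\,\pa_tA-\na A\cd\na h .
\end{equation}
We add \eqref{sharp} and \eqref{corr}. The coefficient of $A\mu$ is $-e^{-c}$ on $\cH\setminus\cW$ and $-e^{\delta-M}$ on $\cH\cap\cW$. Both are at most $-e^{-M}$. On $\cW\setminus\cH$ we have $\mu\le f(M)A$. Finally, $|\pa_tA|\le4\lambda A^2$ and $|\na A|\le4\lambda A^{3/2}$. Therefore
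\begin{align}\label{diffineq}
&\pa_t(n^\sharp+Ah)+\na\cd(n^\sharp\na c-A\na h)+e^{-M}A\one_\cH\,\mu\notag\\
&\qquad\le CA\big(\one_{\cH\setminus\cW}|\na c|^2+A\one_\cW\big)+C\lambda A\one_{\cH\cup\cW}\big(A+|\na c|^2\big).
\end{align}

\smallskip
\textbf{Step 3}: Conclusion.

We test \eqref{diffineq} with $\zeta^2$ and drop the nonnegative boundary term at $t=0$. On $\supp\zeta$, the cutoff terms involving $h$ satisfy
\[
Ah|\pa_t\zeta^2|+A|\na h||\na\zeta^2|\le\lambda A\zeta^2\one_\cW|\na c|^2+C\lambda^{-1}\Lambda A\one_\cW .
\]
By \eqref{sum1} and \eqref{sum2} we arrive at
\[
e^{-M}Y\le\int n^\sharp(\pa_t+\na c\cd\na)\zeta^2+C\lambda Y+C\lambda^{-1}\Lambda R .
\]
Fixing $\lambda$ with $C\lambda\le\frac12e^{-M}$ proves \eqref{level1}.
\end{proof}

From now on, $\lambda$ and $\ep_0$ are the constants of Lemma \ref{level}.

\subsection{A local entropy inequality}

Let $F=|\na c|^2/(2f(c))$. We localize the entropy of \cite{DLM,W12}, after adding a multiple of $n(\ln n+c)$. By \eqref{lagr}, this addition produces the dissipation $n\mu$.

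\begin{lemma}\label{entropy}
For almost every $t_0\in(-17,-16)$,
\[
\int_{Q_4}n(\mu+F)\le C+C\int_{B_5}\big(n\ln(e+n)+F\big)(x,t_0)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\psi=\int_M^c ds/f(s)$. In the sense of distributions,
\begin{align*}
\pa_t(n\ln n)+\na\cd(n\ln n\,\na c)&=-n\Del c,\\
\pa_t(nc)+\na\cd(nc\na c)&=n\Del c-n\mu+n|\na c|^2,\\
(\pa_t-\Del)F+\na\cd(n\na c)&=n\Del c-f'(c)nF-f(c)|\na^2\psi|^2+2f''(c)F^2 .
\end{align*}
The first identity comes from Lemma \ref{renorm} and the second is the product rule. The third is a direct computation for any smooth $c>0$, with $n$ defined as $(\Del c-\pa_tc)/f(c)$. It extends to our $c$ by mollification, because its weak form involves only $\pa_tc$ and two space derivatives of $c$.

Let $\theta=f'(M)/(4f(M))$ and $\mathcal E=(1+\theta)n\ln n+\theta nc+F$. In this combination the terms $n\Del c$ cancel, and $\theta|\na c|^2\le\frac12f'(M)F$. Hence
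\[
\pa_t\mathcal E-\Del F+\na\cd\Big(n\big((1+\theta)\ln n+\theta c+1\big)\na c\Big)+f(c)|\na^2\psi|^2+\tfrac12f'(M)nF+\theta n\mu\le0 .
\]
We test with $\xi^6$, where $\xi=\xi(x)\in C_c^\infty(B_5;[0,1])$ equals $1$ on $B_4$. Let $\eta>0$. Since $n(1+\ln^2n)\le C(1+n^{4/3})$, two applications of Young's inequality bound the flux:
\[
n(1+|\ln n|)|\na c|\xi^5\le\eta nF\xi^6+C_\eta\mu(1+\ln^2n)\xi^4\le\eta n(F+\mu)\xi^6+C_\eta .
\]
Next, $F|\Del\xi^6|\le CF\xi^4$. Integrating by parts and using $c\le Cf(c)$, we get
\begin{align*}
2\int F\xi^4dx&=-\int c\,\xi^4\Del\psi\,dx-4\int c\,\xi^3\na\xi\cd\na\psi\,dx\\
&\le\eta\int f(c)|\na^2\psi|^2\xi^6dx+\int F\xi^4dx+C_\eta .
\end{align*}
For small $\eta$ it follows that
\[
\frac d{dt}\int\mathcal E\xi^6dx+\frac1C\int n(\mu+F)\xi^6dx\le C.
\]
We integrate over $(t_0,0)$ and use $\mathcal E\ge-C$.
\end{proof}

\section{The Liouville theorem}\label{sec:liou}

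\subsection{A universal bound on the dissipation}

A cutoff in time in Lemma \ref{entropy} would require a bound on the mass, which we do not have. Instead we find a good initial time.

\begin{proposition}\label{dissipation}
There is $\ep_1>0$ such that $\int_{Q_9}w\le\ep_1$ implies
\begin{equation}\label{diss}
\int_{Q_4}n(\mu+F)\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal K=\overline{B_7}\times[-19,-14]$. Fix a smooth cutoff $\zeta$ supported in $\mathcal K$ and equal to $1$ on $B_6\times(-18,-15)$. Let $\ep=\min\{\ep_0/32,M/4\}$. An integer $k_0\ge3$ will be fixed in Step 3, and the constants before that point do not depend on it. By \eqref{cacc}, we can take $\ep_1=\ep_1(k_0)$ so small that
\begin{equation}\label{start}
\int_{B_8\times(-20,-13)}(w+\mu)\le\min\{\ep'(\ep,k_0),4^{-k_0}\}.
\end{equation}

\smallskip
\textbf{Step 1}: Construction of the levels.

Let $E_j$ be the set of $j$-exceptional points of $\mathcal K$. For $k\ge k_0$ define
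\[
\ell_k(z)=\max\Big\{2^{-k},\ \sup_{k_0\le j<k}\ \sup_{z'\in E_j}\Big(2^{1-j}-\lambda\sqrt{4^{-j}+|x-x'|^2+|t-t'|}\Big)\Big\},
\]
where empty suprema are ignored. The positive part of each function in the supremum is $\lambda$-Lipschitz in $x$, and the square of this positive part is $2\lambda$-Lipschitz in $t$. Both properties pass to $\ell_k$. Thus
\[
|\na\ell_k|+\ell_k|\pa_t\ell_k|\le2\lambda,\qquad 2^{-k}\le\ell_k\le2^{1-k_0},\qquad \ell_{k+1}\ge\tfrac12\ell_k .
\]
Moreover, $\ell_k\ge2^{-j}$ on $E_j$ for $k_0\le j<k$.

Given $z\in\mathcal K$, let $j$ be the first index in $[k_0,k)$ with $z\in E_j$, and let $j=k$ if there is none. Then $\ell_k(z)\ge2^{-j}$. We apply Lemma \ref{propagation} with $j$ in place of $k$ and with radius $2\ell_k(z)$. This gives \eqref{good} for $r=\ell_k(z)$. Hence Lemma \ref{level} applies to $\ell_k$ and $\zeta$, with $U\subset B_8\times(-20,-13)$. We denote the associated quantities by $A_k$, $\cH_k$, $n_k^\sharp$, $n_k^\flat$ and $Y_k$.

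\smallskip
\textbf{Step 2}: The bound $Y_k\le Ck$.

The continuity equation gives $\int n(\pa_t+\na c\cd\na)\zeta^2=0$. We may therefore replace $n_k^\sharp$ by $-n_k^\flat$ in \eqref{level1}, which removes the uncontrolled mass. By \eqref{level2}, \eqref{cacc} and \eqref{start},
\begin{equation}\label{Yk}
Y_k\le C+C\|n_k^\flat\zeta\|_{L^2}.
\end{equation}
We claim that pointwise
\[
(n_k^\flat)^2\le4^{k_0}n_{k_0}^\flat+16\sum_{k_0\le j<k}A_j^2\one_{\cH_j}.
\]
If $k=k_0$, or if the point is outside $\cH_{k_0}$, then $n_k^\flat\le n^\flat_{k_0}\le4^{k_0}$. Otherwise let $j<k$ be the last index such that the point lies in $\cH_j$. Then either $j+1=k$ or $n\le A_{j+1}$. In both cases $n_k^\flat\le A_{j+1}\le4A_j$, which proves the claim.

Inserting the claim in \eqref{Yk} and using \eqref{level2} and \eqref{start}, we obtain
\[
Y_k\le C_1\Big(1+\sum_{k_0\le j<k}(1+Y_j)\Big)^{1/2}
\]
with some $C_1\ge1$. By induction, $Y_k\le3C_1^2k$.

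\smallskip
\textbf{Step 3}: Counting the bad times.

Let $\mathcal B$ be the set of $z\in B_5\times(-17,-16)$ such that $\ell_k(z)>2^{-k}$ for some $k\ge k_0$. We call $z'\in E_j$ \emph{primary} if $\ell_j(z')=2^{-j}$.

If $\ell_k(z)>2^{-k}$, then $z$ is within distance $2^{1-j}/\lambda$ of a point of some $E_j$ with $j<k$. If that point is not primary, we repeat the argument. The index decreases each time, and every point of $E_{k_0}$ is primary. Hence each $z\in\mathcal B$ is within distance $2^{2-j}/\lambda$ of a primary point $z'\in E_j$, for some $j\ge k_0$.

If $k_0$ is large, then $\zeta=1$ on $Q_{2^{-j}}(z')$ for every such $z'$. On this ball $4^{j-1}\le A_j\le4^j$ by \eqref{slow}, so $n>4^j$ implies membership in $\cH_j$. By \eqref{exceptional}, the ball contributes at least $\frac14 2^{-3j/2}$ to $Y_j$. For fixed $j$, a maximal disjoint family of these balls therefore has at most $Cj2^{3j/2}$ members. After all radii are multiplied by $2+4/\lambda$, these families together cover $\mathcal B$. The projection of $\mathcal B$ onto the time axis thus has measure at most
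\[
C\sum_{j\ge k_0}j\,2^{3j/2}\,4^{-j}=C\sum_{j\ge k_0}j\,2^{-j/2}.
\]
We fix $k_0$ so that this is at most $\frac12$.

\smallskip
\textbf{Step 4}: Choice of the initial time.

By Step 3 there is a set $I\subset(-17,-16)$ with $|I|\ge\frac12$ such that $A_k=4^k$ on $B_5\times I$ for all $k\ge k_0$. No point of $B_5\times I$ lies in any $E_j$ with $j\ge k_0$, because $\ell_{j+1}\ge2^{-j}$ on $E_j$. Letting $r\to0$ in \eqref{small}, we find $c\ge M/2$ on $B_5\times I$. There we have $n\le C\mu$ and $F\le C|\na c|^2$. Step 2 now gives
\[
\int_{B_5\times I}n\,\one_{\{n>4^k\}}\le Ck4^{-k}\qquad(k\ge k_0).
\]
Summing over $k$ and using \eqref{start} and \eqref{cacc}, we obtain $\int_{B_5\times I}(n\ln(e+n)+F)\le C$. Lemma \ref{entropy}, applied at a suitable $t_0\in I$, yields \eqref{diss}.
\end{proof}

\subsection{From average to pointwise smallness}

\begin{proposition}\label{epsreg}
For every $\ep>0$ there is $\ep_2>0$ such that $\int_{Q_9}w\le\ep_2$ implies $w(0)\le\ep$.
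\end{proposition}

\begin{proof}
We may assume $\ep\le\min\{\ep_0/32,M/4\}$ and $\ep_2\le\ep_1$. Then \eqref{diss} holds, and in particular $\|\mu\|_{L^2(Q_4)}\le C$. Together with \eqref{cacc}, this gives
\[
\int_{Q_3}(w+\mu)\le C(\tau)\ep_2+C\sqrt\tau\qquad\text{for all }\tau>0.
\]
Let $k_0$ be a large integer, depending only on $M$ and $f$. We choose $\tau$ and then $\ep_2$ so that the right-hand side is at most $\ep'(\ep,k_0)$.

Put $\rho_i=1+1/i$. We prove by induction that
\begin{equation}\label{induct}
\int_{Q_{\rho_{2k}}}\mu\,\one_{\{n>4^k\}}\le2^{-7k/2}\qquad\text{for all }k\ge k_0 .
\end{equation}
Let $k\ge k_0$, and assume \eqref{induct} for all indices $j$ with $k_0\le j<k$. For $z\in\overline{Q_{\rho_{2k-1}}}$ and such $j$ we have $Q_{2^{-j}}(z)\subset Q_{\rho_{2j}}$, so $z$ is not $j$-exceptional. Hence \eqref{small} holds at $z$ for $2^{-k}\le r\le\frac12$.

\smallskip
\textbf{Step 1}: A cutoff adapted to the solution.

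By \eqref{riesz}, \eqref{small} and $\|\Gamma(s)\|_{L^2}=Cs^{-3/4}$, we have $w\le M/4+g(t)$ in $Q_{\rho_{2k-1}}$, where
\[
g(t)=C\int_0^{4^{-k}}s^{-3/4}\|(\mu\one_{Q_4})(t-s)\|_{L^2(\R^3)}\,ds .
\]
Young's inequality gives $\|g\|_{L^2}^2\le C2^{-k}$. The interval $J=(-\rho_{2k-1}^2,-\rho_{2k}^2)$ has length at least $1/(2k^2)$. For large $k_0$, the set $I=\{t\in J:g(t)\le M/4\}$ therefore has measure at least $1/(4k^2)$. Define
\[
\zeta(x,t)=\xi(x)\,\frac{|I\cap(-\infty,t)|}{|I|},
\]
where $\xi$ is a cutoff supported in $B_{\rho_{2k-1}}$, equal to $1$ on $B_{\rho_{2k}}$, with $|\na\xi|\le Ck^2$. Then $\zeta=1$ on $Q_{\rho_{2k}}$, and $c\ge M/2$ almost everywhere on $\{\pa_t\zeta\ne0\}$.

\smallskip
\textbf{Step 2}: The induction step.

We apply Lemma \ref{level} with $\ell\equiv2^{-k}$ and $\Lambda=Ck^4$. Since $n\ge e^{-M}4^k$ on $\cH$, \eqref{diss} gives $R\le C4^{-k}$. By Step 1,
\[
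\int n^\sharp|\pa_t\zeta^2|\le C\Lambda R .
\]
By the Cauchy-Schwarz inequality and \eqref{diss},
\[
\int n^\sharp|\na c||\na\zeta^2|\le C\sqrt\Lambda\Big(\int\one_\cH\,\mu\zeta^2\Big)^{1/2}\Big(\int_{Q_4}nF\Big)^{1/2}\le C\big(\Lambda4^{-k}Y\big)^{1/2}.
\]
Thus \eqref{level1} yields $Y\le Ck^44^{-k}$. The left-hand side of \eqref{induct} is at most $4^{-k}Y\le Ck^42^{-4k}$, which is below $2^{-7k/2}$ if $k_0$ is large. This proves \eqref{induct}.

In particular, the origin is not $j$-exceptional for any $j\ge k_0$. Letting $r\to0$ in \eqref{small} gives $w(0)\le\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
We may assume $M>0$. For each $L>0$, the pair $(L^2n,c)(Lx,L^2t)$ is again a bounded solution of \eqref{limit} with the same $M$. For fixed $t<0$, \eqref{riesz} gives
\[
\int_{B_9}w(Lx,L^2t)\,dx\le C(t)\big(e^{L^2|t|\Del}w(L^2t)\big)(0)\to0\qquad\text{as }L\to\infty .
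\]
By dominated convergence, $\int_{Q_9}w(Lx,L^2t)\to0$. Proposition \ref{epsreg} then shows that $w(0)\le\ep$ for every $\ep>0$. Since $w=\Gamma*\mu$, we conclude that $\mu=0$ and $c\equiv M$.
\end{proof}

\section{Extensibility criterion}\label{sec:crit}

We first put Theorem \ref{Liouville} into a form that tolerates small perturbations. The lemma also holds in $\R^2$, by regarding functions as independent of $x_3$.

\begin{lemma}\label{compact}
For all $M,\eta>0$ there is $L\ge4$ with the following property. Suppose that $0\le n\le1$ and $0\le c\le M$ solve
\[
\pa_tn+\na\cd\big(n(\na c+\bfv)\big)=\Del p,\qquad \pa_tc+\bfu\cd\na c=\Del c-nf(c)
\]
classically in $\R^3\times[-L,0]$, with $|\bfu|+|\bfv|+|p|\le1/L$. Then $|\na c|^2\le\eta f(c)$ at $t=0$.
\end{lemma}

\begin{proof}
Otherwise, after translations, there are solutions with $L_j\to\infty$ and $|\na c_j(0)|^2>\eta f(c_j(0))$. Lemma \ref{gradient} gives $Cc_j(0)^{4/3}>\eta c_j(0)$. Hence $c_j(0)$, and with it $|\na c_j(0)|$, is bounded away from zero.

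By interior estimates, along a subsequence $c_j$ and $\na c_j$ converge locally uniformly on $Q_\infty$, and $n_j$ converges weakly-$*$ in $L^\infty_{\rm loc}$. Both equations are linear in $n_j$, so the limit is a bounded nonnegative solution of \eqref{limit}. It has $\na c(0)\ne0$, contrary to Theorem \ref{Liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Choose $s_0\ge1$ with $D\le\frac12$ on $[s_0,\infty)$. Put
\begin{gather*}
M=1+\|c_0\|_{L^\infty},\qquad b=3+4\sup_{s\ge0}sD'(s),\qquad C_\phi=\|\na\phi\|_{L^\infty}^2+\|\Del\phi\|_{L^\infty},\\
N=\sup_{t\le T}\|n(t)\|_{L^\infty},\qquad N_0=s_0+C_\phi+\|n_0\|_{L^\infty}+\|\na c_0\|_{L^\infty}^2+\sup_{t\le T}\|\bfu(t)\|_{L^\infty}^2 .
\end{gather*}
We have to show that $N\le CN_0$.

\smallskip
\textbf{Step 1}: A maximum principle.

Let $G(s)=\int_{s_0}^s\frac{1-D(r)}r\,dr$. Then
\begin{equation}\label{G}
G(s')-G(s)\ge\tfrac12\ln(s'/s)\qquad\text{for }s'\ge s\ge s_0 .
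\end{equation}
On $\{n>s_0\}$, the terms $\Del c$ cancel in the equation for $Z=G(n)+c$:
\begin{align*}
\pa_tZ+\bfu\cd\na Z-D\Del Z={}&\big(nD'+D(1-D)\big)\frac{|\na n|^2}{n^2}-\na G(n)\cd(\na c-\gamma\na\phi)\\
&+\gamma(1-D)\Del\phi-nf(c).
\end{align*}
At a spatial maximum of $Z$ we have $\na G(n)=-\na c$, and so $|\na n|\le2n|\na c|$. At such a point,
\begin{equation}\label{max}
\pa_tZ\le b|\na c|^2-nf(c)+\gamma C_\phi .
\end{equation}
The set $\{n\ge s_0,\ t\le T\}$ is compact, because $n\in C([0,T];H^4)$. Hence the maxima used below are attained.

\smallskip
\textbf{Step 2}: The initial layer.

Let $K=e^{2(M+2)}$. As long as $n\le KN_0$ and $t\le1/N_0$, Duhamel's formula gives $|\na c|^2\le CN_0$. By \eqref{max}, we then have $Z\le G(N_0)+M+CN_0t$. On the other hand, $G(KN_0)\ge G(N_0)+M+2$ by \eqref{G}. By continuity there is $\tau=\tau(M,f,b)>0$ such that
\[
n\le KN_0\qquad\text{for }t\le\min\{\tau/N_0,T\}.
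\]

\smallskip
\textbf{Step 3}: Later times.

Choose $\vartheta\in(0,1)$ with $\frac12\ln(1/\vartheta)>M+\gamma C_\phi T_0$. Take $L$ from Lemma \ref{compact} with $\eta=\vartheta/b$. If $N/N_0$ exceeds a sufficiently large constant, then by $(\mathbf B)$,
\begin{equation}\label{large}
\vartheta N\ge KN_0,\qquad \frac LN\le\frac\tau{N_0},\qquad 3\sqrt{\frac{N_0}N}+\frac1N\int_0^ND(s)\,ds\le\frac1L .
\end{equation}
We show that \eqref{large} is impossible.

For $t_1\in[\tau/N_0,T]$, evaluate
\[
\frac nN,\qquad c,\qquad \frac{\bfu}{\sqrt N},\qquad \bfv=\frac{\bfu-\gamma\na\phi}{\sqrt N},\qquad p=\frac1N\int_0^nD(s)\,ds
\]
at $(x/\sqrt N,\,t_1+t/N)$. The resulting functions satisfy the hypotheses of Lemma \ref{compact}. Therefore
\[
b|\na c|^2\le\vartheta Nf(c)\qquad\text{for }\tau/N_0\le t\le T .
\]
We claim that $Z-\gamma C_\phi t\le G(\vartheta N)+M$ for $t\le T$. If not, then for small $\ep>0$ the function $Z-(\gamma C_\phi+\ep)t$ has a maximum above this value. At the maximum point $n>\vartheta N$, so $t>\tau/N_0$ by Step 2. There \eqref{max} gives $\pa_tZ\le\gamma C_\phi$, whereas maximality gives $\pa_tZ\ge\gamma C_\phi+\ep$. This proves the claim.

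It follows that $G(N)\le G(\vartheta N)+M+\gamma C_\phi T_0$, which contradicts \eqref{G} and the choice of $\vartheta$. Hence \eqref{apriori} holds. The last assertion of the theorem follows from Lemma \ref{local}.
\end{proof}

\begin{remark}\label{uniform}
The constant in \eqref{apriori} depends on $D$ only through $s_0$, $b$ and the rate at which $N^{-1}\int_0^ND$ tends to zero.
\end{remark}

\section{Global existence of classical solutions}\label{sec:global}

For $T<T^*$ we again write $N=\sup_{t\le T}\|n(t)\|_{L^\infty}$. Conservation of mass gives $\|n(t)\|_{L^q}\le CN^{1-1/q}$ for $t\le T$. By Theorem \ref{criterion}, it suffices to bound $\bfu$ by a power of $N$ smaller than $\frac12$.

\begin{proof}[Proof of Theorem \ref{Stokes}]
Let $\mathbb P$ be the Leray projection. Then
\[
\bfu(t)=e^{t\Del}\bfu_0-\int_0^te^{s\Del}\mathbb P(n\na\phi)(t-s)\,ds .
\]
We use the $L^q$-$L^\infty$ estimate with $q=\frac74$ for $s\le1$ and with $q=\frac43$ for $s\ge1$. For $t\le T$ this gives
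\[
\|\bfu(t)\|_{L^\infty}\le\|\bfu_0\|_{L^\infty}+CN^{3/7}\int_0^1s^{-6/7}ds+CN^{1/4}\int_1^\infty s^{-9/8}ds\le C(1+N^{3/7}),
\]
with $C$ independent of $T$. By \eqref{apriori}, $N\le C(1+N^{6/7})$. Thus $n$ and $\bfu$ are bounded on $[0,\min\{T_0,T^*\})$ for every $T_0$, and $T^*=\infty$ by Lemma \ref{local}. If $\gamma=0$, the bounds do not depend on $T_0$. Interior estimates for \eqref{EQ}$_2$ then bound $\na c$ uniformly in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NS}]
Suppose that $T^*<\infty$. Let $\bfv$ solve the Stokes system with datum $\bfu_0$ and force $-n\na\phi$. In the plane, the kernel of $e^{t\Del}\mathbb P$ is bounded by $C(|x|+\sqrt t)^{-2}$ and its gradient by $C(|x|+\sqrt t)^{-3}$. Using the $L^1$ and $L^{3/2}$ norms of $n$ respectively, we get
\[
\sup_{t<T^*}\big(\|\bfv(t)\|_{L^4}+\|\bfv(t)\|_{L^{10}}\big)\le C,\qquad \sup_{t\le T}\|\bfv(t)\|_{L^\infty}\le C(1+N^{1/3}).
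\]
By Ladyzhenskaya's inequality, the difference $\tilde\bfu=\bfu-\bfv$ satisfies
\[
\frac d{dt}\|\tilde\bfu\|_{L^2}^2+\|\na\tilde\bfu\|_{L^2}^2\le C\|\bfv\|_{L^4}^4\big(1+\|\tilde\bfu\|_{L^2}^2\big).
\]
Hence $\bfu\in L^4(\R^2\times(0,T^*))$.

Duhamel's formula gives $|\tilde\bfu|\le C\,\mathcal I*|\bfu|^2$, where $\mathcal I=(|x|+\sqrt t)^{-3}\one_{\{0<t<T^*\}}$. By the parabolic Hardy-Littlewood-Sobolev inequality,
\[
\|\mathcal I*g^2\|_{L^{10}}\le C\|g\|_{L^4}\|g\|_{L^{10}}
\]
in space-time norms. Choose $t_1<T^*$ so that the $L^4$ norm of $\bfu$ on $\R^2\times(t_1,T^*)$ is small. The contribution of $(t_1,T)$ can then be absorbed, and that of $(0,t_1)$ is finite. Thus $\bfu\in L^{10}(\R^2\times(0,T^*))$.

Since $\mathcal I\in L^{5/4}$, it follows that $\tilde\bfu$ is bounded. Now \eqref{apriori} gives $N\le C(1+N^{2/3})$ with $C$ independent of $T$. So $n$ and $\bfu$ are bounded up to $T^*$, contrary to Lemma \ref{local}.
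\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Singular fast diffusion}

\begin{theorem}[Weak solutions for $0<m<1$]
Assume $(\mathbf A)$ and $(\mathbf C)$, and let $d=3$, $\kappa=\sigma=0$ and $0<m<1$. Then \eqref{EQ}--\eqref{initial}, with $\Del n^m$ in place of $\na\cd(D(n)\na n)$, has a global distributional solution such that $n$, $c$, $\na c$ and $\bfu$ are bounded on $\R^3\times(0,T)$ for every $T$. If $\gamma=0$, the bounds are independent of $T$.
\end{theorem}

\begin{proof}
For $\ep\in(0,1)$, Theorem \ref{Stokes} gives a solution $(n_\ep,c_\ep,\bfu_\ep)$ with $D_\ep(s)=m(s+\ep)^{m-1}$. We have $D_\ep'\le0$, $D_\ep(s)\le ms^{m-1}$ and $\int_0^ND_\ep\le N^m$. By Remark \ref{uniform} and the proof of Theorem \ref{Stokes}, the stated bounds hold uniformly in $\ep$. Along a subsequence, $c_\ep$, $\na c_\ep$ and $\bfu_\ep$ therefore converge locally uniformly.

On $(0,T)$ we have $D_\ep(n_\ep)\ge1/C$. Testing \eqref{EQ}$_1$ with $n_\ep$ thus bounds $\na n_\ep$ in $L^2(\R^3\times(0,T))$. The equation bounds $\pa_tn_\ep$ in $L^\infty(0,T;H^{-2}_{\rm loc})$. By the Aubin-Lions lemma, $n_\ep\to n$ almost everywhere along a further subsequence. The diffusion term equals $\Del(n_\ep+\ep)^m$, so we can pass to the limit in the weak formulation by dominated convergence.
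\end{proof}

\subsection{Bounded domains}

\begin{theorem}[The isolated fluid-free system]
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain. Assume $(\mathbf A)$ and $(\mathbf B)$ with $D>0$. For all nonnegative $n_0,c_0\in W^{1,\infty}(\Omega)$, the classical solution of
\[
\pa_tn=\na\cd(D(n)\na n-n\na c),\qquad \pa_tc=\Del c-nf(c),\qquad \pa_\nu n=\pa_\nu c=0\ \text{ on }\pa\Omega
\]
is global and uniformly bounded.
\end{theorem}

\begin{proof}
By the standard theory of triangular parabolic systems \cite{Amann}, a local solution exists, is smooth up to the boundary for $t>0$, and continues while $n$ is bounded. Its boundedness on a short time interval replaces Step 2 in the proof of Theorem \ref{criterion}. The rest of that proof, with $\bfu=0$ and $\gamma=0$, needs three changes at the boundary.

First, flatten the boundary in normal coordinates and reflect $c$ evenly. This gives a parabolic equation with Lipschitz leading coefficients and bounded lower order coefficients, uniformly in the domains $\sqrt N\,\Omega$, $N\ge1$. Hence the local estimates for $c$ and Lemma \ref{gradient} hold up to the boundary.

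Second, the limit domain in Lemma \ref{compact} may be a half-space. Let $\varphi$ be a test function that need not vanish on the boundary. In the rescaled domains $\Omega_j$,
\[
\int_{\Omega_j}\na p_j\cd\na\varphi\,dx=-\int_{\Omega_j}p_j\Del\varphi\,dx+\int_{\pa\Omega_j}p_j\,\pa_\nu\varphi\,dS\to0 .
\]
So the limit satisfies the weak form of \eqref{limit} against all such $\varphi$. Its even reflection solves \eqref{limit} in the whole space, and Theorem \ref{Liouville} applies.

Third, $\pa_\nu Z=0$. At a boundary maximum of $Z$ we therefore have $\na Z=0$ and $\na^2Z\le0$, so \eqref{max} remains valid.
\end{proof}

\end{document}
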